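\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RGMIS}{\operatorname{RGMIS}}
\newcommand{\Member}{\mathsf{Member}}
\newcommand{\Trial}{\mathsf{Trial}}
\algrenewcommand\textproc{\textsf}

\title{Short Proofs for Sublinear Maximal Independent Set\\
and Metric Steiner Forest}
\author{Claude}
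\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mahabadi and Tarnawski, and independently Kiss and Kooroshnezhad, showed that
the size of a maximal independent set (MIS) can be estimated within a factor
$1+\eps$ in $\tO(n^{4/3}/\eps^2)$ time in the adjacency matrix model.
We give a short proof of this theorem from first principles.
One potential function pays for every probe of the recursive membership
oracle, and a harmonic sum bounds its starting value.
No earlier analysis of the oracle is used, and the only outside tools are the
inequalities of Markov and Chernoff.

We also shorten the proof of Mahabadi and Tarnawski's second result, an
$O(\log k)$-approximation of the metric Steiner Forest cost in $\tO(k)$ time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A sublinear time algorithm must answer a question about a graph after seeing a
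small part of it. In the \emph{adjacency matrix model}, the vertex set is
known, and one \emph{probe} tells whether a given pair is an edge. For metric
problems a probe returns a distance. This note revisits two recent results of
Mahabadi and Tarnawski~\cite{MT26} in this model.

\paragraph{Maximal Independent Set.}
Let $G=(V,E)$ be a simple graph on $n\ge2$ vertices and let $\pi$ be a
permutation of $V$. The greedy algorithm goes through
$\pi(1),\dots,\pi(n)$ and selects each vertex that has no selected neighbor so
far. The result is a maximal independent set. We denote it by $\RGMIS(\pi)$,
for \emph{random-greedy MIS}.

\paragraph{Sublinear MIS.}
Nguyen and Onak~\cite{NO08} tested membership in $\RGMIS(\pi)$ by recursing on
earlier neighbors. Yoshida, Yamamoto, and Ito~\cite{YYI09} bounded the average
number of recursive calls when these neighbors are visited in the order $\pi$.
Dalirrooyfard, Makarychev, and Mitrovi\'c~\cite{DMM26} later reproved this
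bound with a potential function. With an adjacency matrix, the oracle also pays
for non-edges. Mahabadi, Roghani, Tarnawski, and Vakilian~\cite{MRTV26} showed
that it still makes only $O(n)$ probes on average, and obtained a size
estimator with running time $\tO(n^{3/2}/\eps^2)$. The exponent was lowered to
$4/3$ in~\cite{MT26} and, concurrently, by Kiss and Kooroshnezhad~\cite{KK26}.

\paragraph{First contribution.}
Our main purpose is to give a simple proof of that result.

\begin{theorem}[MIS size estimation; {\cite[Theorem~1.1]{MT26}}, \cite{KK26}]
\label{thm:mis}
Given $\eps\in(0,1)$ and the adjacency matrix oracle of $G$, a randomized
algorithm can compute, in worst-case time $O(\eps^{-2}n^{4/3}\log^3 n)$, a
permutation $\pi$ of $V$ and a number $\widehat M$ that satisfy
\[
  |\RGMIS(\pi)|\le\widehat M\le(1+\eps)\,|\RGMIS(\pi)|
\]
with probability at least $1-n^{-10}$.
\end{theorem}

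The proof in~\cite{MT26} imports two bounds on the oracle, one
from~\cite{YYI09} and one from~\cite{MRTV26}. It adapts the first by adding
guard vertices to the graph, and the second by studying the gaps between
surviving vertices in $\pi$. It also needs a high-probability degree bound and
an analysis of inverse sampling. We replace the two imported bounds and both
adaptations by a single computation (Lemma~\ref{lem:potential}). The degree
bound becomes a harmonic sum (Lemma~\ref{lem:harmonic}), and inverse sampling
becomes an ordinary sample mean.

\paragraph{Sublinear Steiner Forest.}
Here we have a distance oracle for an $n$-point metric $(V,d)$ and a list of
$k$ distinct demand pairs. The goal is to estimate $\OPT$, the least total
length of an edge set connecting every pair. An $O(\log k)$-approximation was
obtained through MIS in~\cite{MRTV26}. Its running time was reduced to $\tO(k)$
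in~\cite{MT26} by using spanning trees in capped metrics. The notation $\tO$
hides factors polylogarithmic in $n$.

\paragraph{Second contribution.}
We give a shorter proof of this result too. It is independent of the rest of
the note, and it uses the same spanning tree estimator~\cite{CS09}
as~\cite{MT26}.

\begin{theorem}[Steiner Forest; {\cite[Theorem~1.3]{MT26}}]
\label{thm:sf}
In $\tO(k)$ time, a randomized algorithm can compute a number that lies between
$\OPT$ and $(1+18\lceil\log_2k\rceil)\,\OPT$ with probability at least
$1-n^{-10}$.
\end{theorem}

\paragraph{Relation to earlier work.}
The MIS algorithm is a streamlined version of the one in~\cite{MT26}. From that
paper we take the prefix of length $n^{2/3}$, the scan of the prefix solution
in random order, and the ratio bounded in Lemma~\ref{lem:harmonic}. According
to the account in~\cite{MT26}, the algorithm of~\cite{KK26} also computes a
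partial MIS and then simulates the oracle of~\cite{YYI09}; its analysis applies
a degree bound at a sequence of scales. That a random prefix lowers degrees
goes back at least to~\cite{BFS12}. An explicitly computed part of the MIS was
already used in~\cite{MRTV26} to limit the number of samples.

The cancellation in Lemma~\ref{lem:potential} is the one found
in~\cite{DMM24,DMM26}, where the potential counts ``query paths'' and
``dangerous paths''. Our version has no paths. It weights vertices by their
probe counts, starts in the middle of the process, and has an extra term that
pays for non-edges. These changes let it handle the whole oracle at once.

\section{Technical Overview}
\label{sec:overview}

\subsection{The MIS size estimator}
We run greedy on the first $L$ vertices of a random permutation. This takes
$O(L^2)$ time and yields a set $S\subseteq\RGMIS(\pi)$. Since $|S|$ is a known
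lower bound on the answer, about $n/|S|$ membership tests at random vertices
suffice. Their expected cost is about $\frac1{|S|}\sum_v c(v)$, where $c(v)$ is
the cost of testing $v$.

To bound this sum, imagine running all $n$ tests side by side while the rest of
$\pi$ is revealed one vertex at a time. A test is still running exactly when
its vertex is \emph{residual}, that is, neither selected nor adjacent to a
selected vertex. Suppose that $x$ is residual and has $d$ residual neighbors,
and let $w$ be $n$ plus the total cost so far of all its neighbors. Up to a
common factor, the cost of $x$ grows at rate at most $w$, while $x$ stops being
residual at rate $1+d$. So we use a potential in which each probe of $x$ counts
$1+d$ times, and in which the departure of $x$ releases $w$. The expected gain
is then at most the expected loss.

It remains to bound the potential at time $L$, divided by $|S|$. In expectation
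this is governed by ratios of the form
\[
  \frac{\text{number of residual vertices in }A}
       {1+\text{number of selected vertices in }A},
\]
where $A$ is $V$ or a neighborhood. Each ratio has mean $\tO(n/L)$. The total
cost is therefore $\tO(L^2+n^2/L)$, and we take $L\approx n^{2/3}$.

\subsection{Steiner Forest, one scale at a time}
As in~\cite{MRTV26,MT26}, we group the demands by length. The proof
in~\cite{MT26} builds a feasible forest from clusters that are carried from
each scale to the next. We serve each group separately, using only its own
endpoints. A capped spanning tree of these endpoints becomes a feasible
solution for the group once its capped edges are traded for demand edges, so no
clusters are needed.

\section{The MIS Size Estimator}
\label{sec:mis}

This section proves Theorem~\ref{thm:mis}. We write $N(v)$ for the neighborhood
of $v$, and $N[\cdot]$ for closed neighborhoods. Drawing a uniform element of
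an array takes constant time.

\subsection{The random prefix and the residual sets}

Let $\pi$ be a uniform permutation of $V$, and let $I=\RGMIS(\pi)$. For
$0\le t\le n$ put
\[
  S_t=I\cap\{\pi(1),\dots,\pi(t)\},\qquad R_t=V\setminus N[S_t].
\]
Both sets are determined by $\pi(1),\dots,\pi(t)$, and $R_t$ contains none of
these $t$ vertices. Greedy selects $\pi(t+1)$ if and only if it lies in $R_t$.
Fix a prefix length $L\in\{1,\dots,n\}$ and write $S=S_L$, which is nonempty.
Let $H_L=1+\frac12+\dots+\frac1L$.

\begin{lemma}[residual versus selected vertices]
\label{lem:harmonic}
For every fixed set $A\subseteq V$,
\[
  \E\left[\frac{|A\cap R_L|}{1+|A\cap S|}\right]\le\frac{nH_L}{L}.
\]
\end{lemma}

\begin{proof}
The ratio $r_t=|A\cap R_t|/(1+|A\cap S_t|)$ is nonincreasing in $t$. We always
have
\[
  \sum_{t=0}^{L-1}\frac{\ind[\pi(t+1)\in A\cap R_t]}{1+|A\cap S_t|}\le H_L,
\]
because the nonzero terms are $1,\frac12,\frac13,\dots$ in turn. Given the
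first $t$ vertices, term $t$ has mean $r_t/(n-t)$. Its unconditional mean is
thus at least $\E[r_L]/n$, and summing gives $L\,\E[r_L]/n\le H_L$.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:trial} describes one \emph{trial}, with the parameter
$Q=\lceil500\,\eps^{-2}\ln n\rceil$. The test ``$u\in S$'' is a table lookup,
and the conditions in the last line are evaluated from left to right, only as
far as needed.

\begin{algorithm}[H]
\caption{One trial and its membership oracle.}
\label{alg:trial}
\begin{algorithmic}[1]
\Procedure{Trial}{}
  \State draw $\pi$, and compute $S$ by running greedy on $\pi(1),\dots,\pi(L)$
  \State $\Lambda\gets$ the elements of $S$ in uniformly random order,
         followed by $\pi(L+1),\dots,\pi(n)$
  \State draw $q=\lceil Qn/|S|\rceil$ independent uniform vertices,
         and run $\Member$ on each
  \State $Y\gets$ the number of these runs that return \textbf{true}
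  \State \Return $\pi$ and $\widehat M=nY/((1-\eps/3)\,q)$
\EndProcedure
\Statex
\Procedure{Member}{$v$}
  \For{each entry $u$ of $\Lambda$, in order}
    \State \textbf{if} $u=v$ \textbf{then return true}
    \State \textbf{if} $uv\in E$ \textbf{and}
           ($u\in S$ \textbf{or} $\Member(u)$) \textbf{then return false}
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[correctness of the oracle]
\label{lem:correct}
$\Member(v)$ stops at the first entry of $\Lambda$ that lies in $I\cap N[v]$,
and it returns \textbf{true} if and only if $v\in I$. In particular, for
$L\le t<n$, its loop reaches $\pi(t+1)$ if and only if $v\in R_t$.
\end{lemma}

\begin{proof}
If $v\in N[S]$, the loop stops inside $S$ without recursing: at $v$ if
$v\in S$, and at the first neighbor of $v$ otherwise. If $v\notin N[S]$, then
$v$ lies beyond the prefix, and the loop passes over $S$. It recurses only on
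vertices that precede $v$ in $\pi$, and by induction on the position these
calls are answered correctly. Hence it stops at the first earlier neighbor in
$I$ if there is one, and at $v$ otherwise. This is the greedy rule. The last
claim holds because the elements of $I$ listed before $\pi(t+1)$ are exactly
those of $S_t$.
\end{proof}

\subsection{The cost of the oracle}

Let $c(v)$ be the number of probes made by $\Member(v)$, including those in
nested calls. For $L\le t\le n$, let $c_t(v)$ count only the probes made while
the outermost loop is at an entry in $S\cup\{\pi(L+1),\dots,\pi(t)\}$, again
including nested calls. Thus $c_n=c$.

Let $\cF_t$ record $\pi(1),\dots,\pi(t)$ and the order of $S$ in $\Lambda$.
A nested call on $u$ never looks past the entry $u$, so $\cF_t$ determines
$c_t$. Given $\cF_t$, the vertex $\pi(t+1)$ is uniform among the $n-t$
remaining vertices. Put $d_t(v)=|N(v)\cap R_t|$ for every $v\in V$, and define
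the potential
\[
  \Psi_t=n|R_t|+\sum_{v\in V}\bigl(1+d_t(v)\bigr)\,c_t(v).
\]

\begin{lemma}[total cost of all tests]
\label{lem:potential}
$\E\bigl[\sum_{v\in V}c(v)\bigm|\cF_L\bigr]\le\Psi_L$.
\end{lemma}

\begin{proof}
Since $R_n=\varnothing$, we have $\Psi_n=\sum_vc(v)$. It therefore suffices to
prove $\E[\Psi_{t+1}\mid\cF_t]\le\Psi_t$ for $L\le t<n$. Condition on $\cF_t$,
let $u=\pi(t+1)$, and put
\[
  \Delta(x)=c_{t+1}(x)-c_t(x),\qquad w(x)=n+\sum_{v\in N(x)}c_t(v).
\]
Pass from $\Psi_t$ to $\Psi_{t+1}$ in two steps. First shrink the residual set,
keeping the costs fixed. Removing $x$ lowers the potential by exactly $w(x)$.
Then update the costs. By Lemma~\ref{lem:correct}, only vertices $x\in R_t$ can
have $\Delta(x)>0$, and each adds
$(1+d_{t+1}(x))\Delta(x)\le(1+d_t(x))\Delta(x)$. Hence
\begin{equation}
\label{eq:step}
  \Psi_{t+1}-\Psi_t\le
  \sum_{x\in R_t}\Bigl(\bigl(1+d_t(x)\bigr)\Delta(x)
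     -w(x)\,\ind[x\notin R_{t+1}]\Bigr).
\end{equation}

Fix $x\in R_t$. At the entry $u$, the loop of $\Member(x)$ makes at most one
probe, and it calls $\Member(u)$ if $u\in N(x)$. That call costs $c_t(u)$,
because it stops at the entry $u$ at the latest and makes no probe there.
Each neighbor of $x$ equals $u$ with probability at most $1/(n-t)$, so
\[
  \E[\Delta(x)\mid\cF_t]\le1+\frac1{n-t}\sum_{v\in N(x)}c_t(v)
  \le\frac{w(x)}{n-t}.
\]
On the other hand, $x$ leaves the residual set exactly when
$u\in N[x]\cap R_t$, so
\[
  \Prb(x\notin R_{t+1}\mid\cF_t)=\frac{1+d_t(x)}{n-t}.
\]
Thus every summand in~\eqref{eq:step} has nonpositive conditional mean.
\end{proof}

\begin{proposition}[work of one trial]
\label{prop:work}
The expected running time of $\Trial$ is $O(L^2+Qn^2H_L/L)$.
\end{proposition}

\begin{proof}
First fix $\pi(1),\dots,\pi(L)$ and average over the order of $S$. If $v$ has
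$a\ge1$ neighbors in $S$, then $c_L(v)$ is the position of the first of $a$
marked elements in a random order of $S$. Its mean is $(1+|S|)/(1+a)$. If
$a=0$, then $c_L(v)\le|S|$, so the same expression is an upper bound. Now
average over the prefix, and apply Lemma~\ref{lem:harmonic} with $A=V$ and with
each $A=N(v)$:
\[
  \E\left[\frac{\Psi_L}{1+|S|}\right]
  \le n\,\E\left[\frac{|R_L|}{1+|S|}\right]
     +\sum_{v\in V}\E\left[\frac{1+|N(v)\cap R_L|}{1+|N(v)\cap S|}\right]
  \le n+\frac{2n^2H_L}{L}.
\]
The number $q$ of samples is determined by $\cF_L$, and
$q\le2Qn/|S|\le4Qn/(1+|S|)$. By Lemma~\ref{lem:potential}, the expected number
of probes in all the tests is
\[
  \E\Bigl[\frac qn\sum_{v\in V}c(v)\Bigr]
  \le4Q\,\E\left[\frac{\Psi_L}{1+|S|}\right]
  =O\!\left(\frac{Qn^2H_L}{L}\right).
\]
Every nested call follows a probe, and every iteration of a call except
possibly its last makes one. So $\Member(v)$ takes $O(1+c(v))$ time. The
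remaining work is $O(L^2+n+q)=O(L^2+Qn)$, which is within the stated bound.
\end{proof}

\subsection{Accuracy and worst-case running time}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Given $\pi$, the count $Y$ is binomial with mean $\mu=q|I|/n$, and $\mu\ge Q$
because $S\subseteq I$. By the Chernoff bound,
\[
  \Prb\bigl(|Y-\mu|>\eps\mu/3\bigm|\pi\bigr)\le2e^{-\eps^2Q/27}\le2n^{-18}.
\]
Outside this event, $|I|\le\widehat M\le\frac{1+\eps/3}{1-\eps/3}|I|\le(1+\eps)|I|$.

Take $L=\lceil n^{2/3}\rceil$. Proposition~\ref{prop:work} bounds the expected
time of a trial by some explicit $T=O(\eps^{-2}n^{4/3}\log^2n)$. Run
$r=\lceil11\log_2n\rceil$ independent trials, each for at most $2T$ steps.
Return the output of the first one that finishes, or anything if none does.
This takes $O(rT)$ time.

By Markov's inequality, the probability that no trial finishes is at most
$2^{-r}\le n^{-11}$. The probability that some trial would be inaccurate if run
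to completion is at most $2rn^{-18}\le n^{-11}$. The output is correct unless
one of these two events occurs, so it fails with probability at most
$2n^{-11}\le n^{-10}$.
\end{proof}

\begin{remark}
If $\eps\ge n^{-1/2}$, the choice $L=\lceil(n/\eps)^{2/3}\rceil$ improves the
running time to $\tO((n/\eps)^{4/3})$. For smaller $\eps$, running greedy on
all of $V$ meets the same bound. This rebalancing also applies to the analysis
in~\cite{MT26}.
\end{remark}

\section{Steiner Forest, One Scale at a Time}
\label{sec:sf}

\subsection{The spanning tree estimator}

We use the following published result, with its accuracy fixed to a constant.

\begin{theorem}[Czumaj and Sohler~\cite{CS09}]
\label{thm:cs}
Let $W$ be the minimum spanning tree weight of an $m$-point metric given by a
distance oracle. In $\tO(m)$ time one can compute a number that lies in
$[W/2,\,3W/2]$ with probability at least $3/4$.
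\end{theorem}

\subsection{The scales}

Let $X$ be the largest length of a demand. Then $X\le\OPT$, and we may assume
$X>0$. Put $\ell=\lceil\log_2k\rceil$ and $\tau_i=X/2^i$ for $1\le i\le\ell$.
\emph{Level $i$} consists of the demands with length in $(\tau_i,2\tau_i]$.
A demand in no level has length at most $X/k$, so all such demands can be
served directly at total cost at most $X$.

Let $A_i$ be the set of endpoints of level-$i$ demands. The function
$\rho_i=\min\{d,\tau_i\}$ is a metric, since $s\mapsto\min\{s,\tau_i\}$ is
nondecreasing and subadditive on $[0,\infty)$. Let $W_i$ be the minimum
spanning tree weight of $(A_i,\rho_i)$, with $W_i=0$ if the level is empty.
The capped metric and the argument for part~(i) below are from~\cite{MT26}.

\begin{lemma}
\label{lem:level}
For every level $i$:
\textup{(i)} $W_i\le3\,\OPT$;
\textup{(ii)} the demands of level $i$ can be served at cost at most $2W_i$.
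\end{lemma}

\begin{proof}
(i) Consider a component of an optimal forest that meets $A_i$, and let $C$ be
its length. It connects a level-$i$ demand, so $C>\tau_i$. Doubling its edges
and shortcutting gives a path through its points in $A_i$ of length at most
$2C$. Linking this path to the path of the next such component costs at most
$\tau_i<C$ in $\rho_i$. Sum over the components.

(ii) Take a minimum spanning tree of $(A_i,\rho_i)$ and delete its edges of
$\rho_i$-weight exactly $\tau_i$, say $p$ of them. What remains has $p+1$
components and $d$-length $W_i-p\tau_i$. Go through the demands of level $i$,
and add the direct edge whenever the two endpoints are not yet connected. This
adds at most $p$ edges, each of length at most $2\tau_i$. The total length is
at most $W_i+p\tau_i\le2W_i$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Compute $X$ and the sets $A_i$ using $k$ probes. For each nonempty level, let
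$\widehat W_i$ be the median of $\Theta(\log n)$ runs of Theorem~\ref{thm:cs}
on $(A_i,\rho_i)$, and let $\widehat W_i=0$ for empty levels. Since
$\sum_i|A_i|\le2k$, this takes $\tO(k)$ time. With probability at least
$1-n^{-10}$, every $\widehat W_i$ lies in $[W_i/2,3W_i/2]$. Output
$Z=X+4\sum_i\widehat W_i$. On this event, Lemma~\ref{lem:level} gives
\[
  \OPT\le X+2\sum_iW_i\le Z\le X+6\sum_iW_i\le(1+18\ell)\,\OPT.\qedhere
\]
\end{proof}

\section{Open questions}

The two questions raised in~\cite{MT26} are not settled here.
\begin{itemize}
\item Can the size of an MIS be estimated in $\tO(n)$ time? In our analysis the
      exponent $4/3$ comes from balancing the prefix cost $L^2$ against the
      sampling cost $n^2/L$.
\item Can the Steiner Forest cost be approximated within a constant factor in
      sublinear time? Our estimator may pay for the same edges at every scale.
\end{itemize}

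\section*{AI Disclosure}
The proofs and the text of this note were produced by an AI model.

\begin{thebibliography}{MRTV26}

\bibitem[BFS12]{BFS12}
G.~E. Blelloch, J.~T. Fineman, and J.~Shun.
Greedy sequential maximal independent set and matching are parallel on average.
In \emph{SPAA}, 2012.

\bibitem[CS09]{CS09}
A.~Czumaj and C.~Sohler.
Estimating the weight of metric minimum spanning trees in sublinear time.
\emph{SIAM Journal on Computing}, 39(3):904--922, 2009.

\bibitem[DMM24]{DMM24}
M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c.
Pruned Pivot: correlation clustering algorithm for dynamic, parallel, and local
computation models.
In \emph{ICML}, 2024.

\bibitem[DMM26]{DMM26}
M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c.
A simple average-case analysis of recursive randomized greedy MIS.
arXiv:2604.01462, 2026.

\bibitem[KK26]{KK26}
Kiss and Kooroshnezhad.
Work concurrent with~\cite{MT26}, 2026. Cited as described there.

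\bibitem[MRTV26]{MRTV26}
S.~Mahabadi, M.~Roghani, J.~Tarnawski, and A.~Vakilian.
Sublinear metric Steiner forest via maximal independent set.
In \emph{SODA}, 2026. arXiv:2510.11627.

\bibitem[MT26]{MT26}
S.~Mahabadi and J.~Tarnawski.
Improved sublinear algorithms for maximal independent set and metric Steiner
forest.
arXiv:2610.06053, 2026.

\bibitem[NO08]{NO08}
H.~N. Nguyen and K.~Onak.
Constant-time approximation algorithms via local improvements.
In \emph{FOCS}, 2008.

\bibitem[YYI09]{YYI09}
Y.~Yoshida, M.~Yamamoto, and H.~Ito.
An improved constant-time approximation algorithm for maximum matchings.
In \emph{STOC}, 2009.

\end{thebibliography}

\end{document}
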